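# The Computational Strength of Classical Lists and Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gödel's System T defines the provably total functions of Peano arithmetic. It still does so when extended with call/cc, or with lists and streams. We show that the two extensions together are far stronger. Under call-by-name evaluation, System T with call/cc and lists defines exactly the provably total functions of $\Pi^1_1\text{-}\mathsf{CA}_0$, and lists nested $n$ deep correspond exactly to the theory $\mathsf{ID}_n$. The same holds for streams. For nested inductive and coinductive types whose values are sequences, such as fair streams, call/cc raises the strength from Peano arithmetic to exactly $\Pi^1_2\text{-}\mathsf{CA}_0$. Lists of first-order data add nothing.

## 1. Introduction

Can a classical proof compute something that no constructive proof computes? The usual answer is no. Peano arithmetic ($\mathsf{PA}$) and Heyting arithmetic have the same provably total functions, and Friedman [10] extended this to much stronger theories. Griffin [13] read classical reasoning as the control operator call/cc, which turns the answer into a statement about programs: control can be removed by translating into continuation-passing style (CPS), so it adds no definable functions. This has been confirmed for System T [11] and for $F_\omega$ [14].

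Some translations of classical logic, however, need more types than they start with. Barenbaum and Freund [3] explain classical proofs through the principle $(\neg A\to A)\to A$. Their calculus $\lambda^{\mathrm{PRK}}$ is propositional, yet they normalize it using recursive types that are positive but not strictly positive. Types of the same kind appear when an inductive type, even the type of lists, is put in CPS [5]. Positive inductive types are very strong: they define all the provably total functions of $\Pi^1_2\text{-}\mathsf{CA}_0$ [8]. One may ask whether this strength is an artifact of the translation or belongs to classical computation itself.

In this paper we show that, in the presence of data types, it belongs to classical computation, and we measure it exactly. We extend System T with *sequential* types, in which each constructor has at most one recursive argument. Lists and streams are the basic examples. Evaluation is deterministic and call-by-name. The definable functions are precisely those provably total in the following theories:

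| Data types | Without call/cc | With call/cc |
|---|---|---|
| lists of first-order data | $\mathsf{PA}$ | $\mathsf{PA}$ |
| lists, or streams, nested $n$ deep | $\mathsf{PA}$ | $\mathsf{ID}_n$ |
| all lists, or all streams | $\mathsf{PA}$ | $\Pi^1_1\text{-}\mathsf{CA}_0$ |
| all sequential types | $\mathsf{PA}$ | $\Pi^1_2\text{-}\mathsf{CA}_0$ |

The single list type $\mathsf{List}(\mathsf N\to\mathbf 1)$ already yields all the functions of $\mathsf{ID}_1$, the theory whose ordinal is the Bachmann–Howard ordinal.

**Functions as Disjunctions.** Our starting point is a lemma of [3]: in $\lambda^{\mathrm{PRK}}$, implication defined as $\neg A\lor B$ satisfies the $\beta$-rule. With call/cc, the corresponding encoding of a function $f$ first claims $\neg A$. When this claim is challenged with an argument $a$, it backtracks and answers $f\,a$ instead.

What matters here is that the encoding also commutes with mapping a function over the right summand. An iterator therefore treats the encoded function as it would treat a real one, and
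$$\mu X.\,\mathbf 1+(\neg\mathsf N+X)\qquad\text{behaves like}\qquad \mu X.\,\mathbf 1+(\mathsf N\to X).$$
Without control, the type on the left contains finite chains. The type on the right contains the countably branching well-founded trees. We develop this observation into a simulation of arbitrary positive inductive definitions.

**Structure of This Paper.** Section 2 (**The Calculus**) defines the language and states the main theorem. Section 3 (**Realizability**) introduces a classical logic whose proofs are programs of the calculus, and its semantics. Section 4 (**Lower Bounds**) interprets theories of inductive definitions in this logic. Section 5 (**Upper Bounds**) proves termination in the matching theories. Section 6 (**Conclusion**) discusses open questions and earlier work. The longer verifications are in the appendix.

## 2. The Calculus

In this section we define the types, terms and evaluation of the calculus (Defs. 1–3) and its fragments (Def. 5). We then recall the results that we use from the literature (Thm. 6) and state the main theorem (Thm. 7).

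**Definition 1 (Types).** *Type expressions* are given by
$$S,T ::= X\mid \mathsf N\mid\mathbf 1\mid\mathbf 0\mid S\to T\mid S+T\mid S\times T\mid\mu X.S\mid\nu X.S,$$
where both sides of $\to$, and the left side of $\times$, must be closed. A *type* $A,B,C$ is a closed type expression. We write $S[C]$ for $S[C/X]$, and set
$$\neg A:=A\to\mathbf 0,\qquad \mathsf{List}(A):=\mu X.\,\mathbf 1+A\times X,\qquad \mathsf{Str}(A):=\nu X.\,A\times X.$$

Another example is $\nu X.\mu Y.\,A\times X+B\times Y$, the type of *fair streams*, in which infinitely many entries come from $A$.

**Definition 2 (Terms).** Variables, $\lambda x.t$, $t\,u$, injections $\mathsf{inl}\,t$ and $\mathsf{inr}\,t$, case analysis $\mathsf{case}(t,y.u,y.v)$, pairs $(t,u)$ and pair elimination $\mathsf{split}(t,yz.u)$ are typed as usual. There are constants $\bar n:\mathsf N$ for $n\in\mathbb N$, and $\star:\mathbf 1$. The other terms are typed as follows, with the context omitted:
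$$\frac{t:\mathsf N}{\mathsf{succ}\,t:\mathsf N}\qquad
\frac{u:C\quad s:\mathsf N\to C\to C\quad t:\mathsf N}{\mathsf{rec}(u,s,t):C}\qquad
\frac{t:\mathbf 1\quad u:C}{t;u:C}\qquad
\frac{t:\mathbf 0}{\mathsf{abort}\,t:C}$$
$$\frac{t:S[\mu X.S]}{\mathsf{in}\,t:\mu X.S}\qquad
\frac{s:S[C]\to C\quad t:\mu X.S}{\mathsf{fold}_{X.S}(s,t):C}\qquad
\frac{t:\neg A\to A}{\mathsf{cc}\,t:A}$$
$$\frac{t:\nu X.S}{\mathsf{out}\,t:S[\nu X.S]}\qquad
\frac{s:C\to S[C]\quad t:C}{\mathsf{unfold}_{X.S}(s,t):\nu X.S}$$
A *program* is a closed typable term.

The iterators compute using the usual functorial action $\mathsf{map}_{X.S}[f]$. This is $\lambda z.z$ if $X$ is not free in $S$. Otherwise:
$$\begin{aligned}
\mathsf{map}_{X.X}[f]&:=f\\
\mathsf{map}_{X.S+T}[f]&:=\lambda z.\,\mathsf{case}(z,\ y.\,\mathsf{inl}(\mathsf{map}_{X.S}[f]\,y),\ y.\,\mathsf{inr}(\mathsf{map}_{X.T}[f]\,y))\\
\mathsf{map}_{X.A\times T}[f]&:=\lambda z.\,\mathsf{split}(z,\ ay.\,(a,\mathsf{map}_{X.T}[f]\,y))\\
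\mathsf{map}_{X.\mu Y.T}[f]&:=\lambda z.\,\mathsf{fold}_{Y.T}(\lambda w.\,\mathsf{in}(\mathsf{map}_{X.T}[f]\,w),\ z)\\
\mathsf{map}_{X.\nu Y.T}[f]&:=\lambda z.\,\mathsf{unfold}_{Y.T}(\lambda w.\,\mathsf{map}_{X.T}[f]\,(\mathsf{out}\,w),\ z)
\end{aligned}$$
An annotation $Y.T$ only records where $Y$ occurs in $T$. Evaluation is defined on untyped terms, so other free variables in an annotation do no harm.

**Definition 3 (Evaluation).** *Evaluation contexts* are given by
$$\begin{aligned}E::={}&\Box\mid E\,u\mid\mathsf{succ}\,E\mid\mathsf{rec}(u,s,E)\mid E;u\mid\mathsf{abort}\,E\\
\mid{}&\mathsf{case}(E,y.u,y.v)\mid\mathsf{split}(E,yz.u)\mid\mathsf{fold}_{X.S}(s,E)\mid\mathsf{out}\,E.\end{aligned}$$
*Pure reduction* $\mapsto$ is the closure under evaluation contexts of:
$$\begin{gathered}
(\lambda x.t)\,u\mapsto t[u/x]\qquad \mathsf{succ}\,\bar n\mapsto\overline{n+1}\qquad \star;u\mapsto u\\
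\mathsf{rec}(u,s,\bar 0)\mapsto u\qquad \mathsf{rec}(u,s,\overline{n+1})\mapsto s\,\bar n\,\mathsf{rec}(u,s,\bar n)\\
\mathsf{case}(\mathsf{inl}\,t,y.u,y.v)\mapsto u[t/y]\qquad \mathsf{case}(\mathsf{inr}\,t,y.u,y.v)\mapsto v[t/y]\\
\mathsf{split}((t,t'),yz.u)\mapsto u[t/y,t'/z]\\
\mathsf{fold}_{X.S}(s,\mathsf{in}\,t)\mapsto s\,(\mathsf{map}_{X.S}[\lambda z.\,\mathsf{fold}_{X.S}(s,z)]\,t)\\
\mathsf{out}\,(\mathsf{unfold}_{X.S}(s,t))\mapsto\mathsf{map}_{X.S}[\lambda z.\,\mathsf{unfold}_{X.S}(s,z)]\,(s\,t)
\end{gathered}$$

A *process* $D\langle t\rangle$ is a closed term with a label $D$. A *stack* $K=D\langle E\rangle$ is a closed evaluation context with a label, and $K[t]:=D\langle E[t]\rangle$. Labels are types and play no part in evaluation. The label $\mathsf N$ is left implicit, and other labels matter only at the end of Section 5.

We extend terms with a constant $\mathsf k_K$ for each stack $K$. Processes evaluate by
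$$K[t]\longrightarrow K[t']\ \text{ if }t\mapsto t',\qquad K[\mathsf{cc}\,t]\longrightarrow K[t\,\mathsf k_K],\qquad K'[\mathsf k_K\,t]\longrightarrow K[t].$$
Both $\mapsto$ and $\longrightarrow$ are deterministic. A program $t:\mathsf N\to\mathsf N$ *defines* $f$ if $t\,\bar n\longrightarrow^*\overline{f(n)}$ for all $n$.

**Example 4 (Functions as disjunctions).** For $f:A\to B$ and $u:\neg A+B$, let
$$\mathsf{lam}\,f:=\mathsf{cc}\,(\lambda k.\,\mathsf{inl}(\lambda a.\,k\,(\mathsf{inr}(f\,a)))),\qquad
\mathsf{app}(u,a):=\mathsf{case}(u,\ y.\,\mathsf{abort}(y\,a),\ y.y).$$
The process $K[\mathsf{app}(\mathsf{map}_{X.\neg A+X}[h]\,(\mathsf{lam}\,f),a)]$ reduces to $K'[\mathsf{lam}\,f]$, where $K'$ is $K$ with two $\mathsf{case}$ frames inserted. It continues as follows:
$$K'[\mathsf{lam}\,f]\longrightarrow^*K[\mathsf{abort}(\mathsf k_{K'}(\mathsf{inr}(f\,a)))]\longrightarrow K'[\mathsf{inr}(f\,a)]\longrightarrow^*K[h\,(f\,a)].$$
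This is the commutation described in the introduction.

**Definition 5 (Fragments).** The whole calculus is $\mathbf{Seq}^c$, and its $\mathsf{cc}$-free part is $\mathbf{Seq}$. The other fragments restrict the fixed-point subexpressions of the types in a typing derivation.

- In $\mathbf{List}^c$ they all have the form $\mathsf{List}(A)$. In $\mathbf{List}^c_n$ they are moreover nested at most $n$ deep.
- $\mathbf{Str}^c$ and $\mathbf{Str}^c_n$ are defined likewise with $\mathsf{Str}(A)$.
- In $\mathbf{FO}^c$ they all have the form $\mathsf{List}(D)$ with $D$ *first-order*, that is, $D::=\mathsf N\mid\mathbf 1\mid\mathbf 0\mid D+D\mid D\times D\mid\mathsf{List}(D)$.

**Theories of Inductive Definitions.** We take $\mathsf{PA}=\mathsf{ID}_0$ with symbols for all primitive recursive functions. For a formula $\varphi(X,x)$ in which $X$ occurs only positively, the *least fixed point axioms* for a predicate $I$ are
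$$\forall x\,(\varphi(I,x)\to I(x)),\qquad \forall x\,(\varphi(\psi,x)\to\psi(x))\to\forall x\,(I(x)\to\psi(x)),$$
for all formulas $\psi$. The *greatest fixed point axioms* are dual.

The theory $\mathsf{ID}_{n+1}$ adds a least fixed point predicate for each positive $\varphi(X,x)$ over the language of $\mathsf{ID}_n$ with no other free variables. The theory $\mu\mathsf{PA}$ allows the predicate $\mu Xx.\varphi$ for every $\varphi$ positive in $X$. There $\varphi$ may contain further fixed points, and free variables of both kinds. These theories are classical, and their schemes range over their whole language. As usual, $\Pi^1_k\text{-}\mathsf{CA}_0$ is second-order arithmetic with $\Pi^1_k$ comprehension and set induction.

A function $f$ is *provably total* in a theory if there are primitive recursive $g$ and $U$ such that the theory proves $\forall x\exists y\;g(x,y)=0$, and $U(m)=f(n)$ whenever $g(n,m)=0$.

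**Theorem 6 (Known results).**

1. *Every provably total function of $\mathsf{PA}$ is definable in System T* (Gödel [12]).
2. *$\Pi^1_1\text{-}\mathsf{CA}_0$ and $\bigcup_n\mathsf{ID}_n$ prove the same $\Pi^0_2$ sentences* (Feferman; see [7]).
3. *$\Pi^1_2\text{-}\mathsf{CA}_0$ and $\mu\mathsf{PA}$ prove the same $\Pi^0_2$ sentences* (Möllerfeld [21]; see [8]).
4. *Every $\Pi^0_2$ theorem of $\mathsf{ID}_1$ has a proof using only inductive definitions of the form $\forall y\,(y\prec x\to X(y))$ with $\prec$ primitive recursive* ([7]; see [2, Thm. 2.1]).
5. *$\mathsf{ACA}_0$, the theory of arithmetical comprehension, is conservative over $\mathsf{PA}$* (see [26]).

**Theorem 7 (Main Theorem).** *Each calculus below defines exactly the provably total functions of the corresponding theory.*

1. *$\mathbf{Seq}$ and $\mathbf{FO}^c$ correspond to $\mathsf{PA}$.*
2. *$\mathbf{List}^c_n$ and $\mathbf{Str}^c_n$ correspond to $\mathsf{ID}_n$, for every $n\ge 0$.*
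3. *$\mathbf{List}^c$ and $\mathbf{Str}^c$ correspond to $\Pi^1_1\text{-}\mathsf{CA}_0$.*
4. *$\mathbf{Seq}^c$ corresponds to $\Pi^1_2\text{-}\mathsf{CA}_0$.*

## 3. Realizability

In this section we refine the type system to a first-order logic $\mathcal L$ (Def. 8). We prove it adequate for a realizability semantics (Prop. 14), and extract programs from its proofs (Prop. 15). The method is Krivine's [19]. In particular, quantifiers leave no trace in terms, and only individuals satisfying the predicate $\mathsf N(x)$ come with a numeral.

**Definition 8 (The logic $\mathcal L$).** Individual terms $e$ are built from variables and symbols for all primitive recursive functions. *Formulas* are
$$\begin{aligned}\varphi,\psi::={}&X(e)\mid\mathsf N\mid\mathsf N(e)\mid e=e'\mid\bot\mid\varphi\to\psi\mid\varphi\lor\psi\\
\mid{}&\forall x\,\varphi\mid\exists x\,(\varphi\land\psi)\mid(\mu Xx.\varphi)(e)\mid(\nu Xx.\varphi)(e).\end{aligned}$$
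A formula is *proper* if it has no free predicate variables. Both sides of $\to$, and the left side of $\land$, must be proper.

We abbreviate $\varphi\to\bot$ by $\neg\varphi$, and $\exists x\,(\varphi\land 0=0)$ by $\exists x\,\varphi$. We write $\varphi\land\psi$ for $\exists x\,(\varphi\land\psi)$ with $x$ fresh. A *predicate* is a proper formula with a distinguished variable. For a predicate $\psi$, we write $\varphi(\psi,e)$ for the result of substituting $\psi$ for $X$ and $e$ for $x$.

The *erasure* $\varphi^\circ$ is the type expression obtained by deleting all individual terms, individual variables and quantifiers, and reading $=,\bot,\lor,\land$ as $\mathbf 1,\mathbf 0,+,\times$.

Judgments $\Gamma\vdash t:\varphi$ involve proper formulas only. The rules for variables, $\to$, $\lor$, $\mathsf{abort}$, $\mathsf{cc}$ and the atom $\mathsf N$ are those of Def. 2, with formulas in place of types. There are axioms $\bar n:\mathsf N(n)$, and $\star:e=e'$ whenever the equation holds for all values of its variables. With $M=\mu Xx.\varphi$ and $G=\nu Xx.\varphi$, the remaining rules are:
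$$\frac{t:\varphi}{t:\forall x\,\varphi}\qquad
\frac{t:\forall x\,\varphi}{t:\varphi[e/x]}\qquad
\frac{t:\varphi[e/x]\quad u:\psi[e/x]}{(t,u):\exists x\,(\varphi\land\psi)}\qquad
\frac{t:\exists x\,(\varphi\land\psi)\quad y:\varphi,z:\psi\vdash u:\chi}{\mathsf{split}(t,yz.u):\chi}$$
$$\frac{t:e=e'\quad u:\psi(e)}{t;u:\psi(e')}\qquad
\frac{t:\mathsf N(e)}{\mathsf{succ}\,t:\mathsf N(e+1)}\qquad
\frac{u:\psi(0)\quad s:\forall x\,(\mathsf N(x)\to\psi(x)\to\psi(x+1))\quad t:\mathsf N(e)}{\mathsf{rec}(u,s,t):\psi(e)}$$
$$\frac{t:\varphi(M,e)}{\mathsf{in}\,t:M(e)}\qquad
\frac{s:\forall x\,(\varphi(\psi,x)\to\psi(x))\quad t:M(e)}{\mathsf{fold}_{X.\varphi^\circ}(s,t):\psi(e)}$$
$$\frac{t:G(e)}{\mathsf{out}\,t:\varphi(G,e)}\qquad
\frac{s:\forall x\,(\psi(x)\to\varphi(\psi,x))\quad t:\psi(e)}{\mathsf{unfold}_{X.\varphi^\circ}(s,t):G(e)}$$
The usual eigenvariable conditions apply. We write $\mathcal L\vdash\varphi$ if $d:\neg(0=1)\vdash t:\varphi$ for some $t$.

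Erasure turns a derivation into a typing derivation of the same term. Conversely, each typing derivation is a derivation in this system: read $\mathbf 1$ as $0=0$, and give all variables and fixed points the dummy argument $0$.

On proper formulas, $\mathcal L$ contains classical first-order logic with equality. True equations and $0\neq1$ give $x+1\neq0$ and the injectivity of successor and of primitive recursive tupling, for *all* individuals. By induction on its definition, each primitive recursive function provably preserves $\mathsf N(\cdot)$. The rule for $\mathsf{rec}$ gives induction. Hence relativizing quantifiers to $\mathsf N(\cdot)$ interprets $\mathsf{PA}$ in $\mathcal L$, with induction for all proper formulas.

**Definition 9 (Candidates).** A *candidate system* is a family of sets of closed terms, called *candidates*, such that:

- **(C1)** any intersection of candidates is a candidate;
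- **(C2)** if $Q$ is a candidate and $E$ is closed, then $\{t\mid E[t]\in Q\}$ is a candidate;
- **(C3)** if $Q$ is a candidate and $t\mapsto t'\in Q$, then $t\in Q$.

We write $\mathrm{cl}\,V$ for the least candidate containing $V$, and $P\Rightarrow Q$ for $\{t\mid\forall u\in P.\ t\,u\in Q\}$.

If $Q$ is a candidate, then so is $P\Rightarrow Q$. Moreover (C2) gives the **strictness principle**: if $E[v]\in Q$ for all $v\in V$, then $E[t]\in Q$ for all $t\in\mathrm{cl}\,V$.

A *pole* $\mathcal P$ is a set of processes such that $p\longrightarrow p'\in\mathcal P$ implies $p\in\mathcal P$. For a set $V$ of terms and a set $\mathcal K$ of stacks, let
$$V^\perp:=\{K\mid\forall v\in V.\ K[v]\in\mathcal P\},\qquad \mathcal K^\perp:=\{t\mid\forall K\in\mathcal K.\ K[t]\in\mathcal P\}.$$

**Lemma 10.**

1. *The sets satisfying (C3) form a candidate system, called the pure system. In it, $\mathrm{cl}\,V=\{t\mid\exists v\in V.\ t\mapsto^*v\}$.*
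2. *For each pole, the sets $\mathcal K^\perp$ form a candidate system, with $\mathrm{cl}\,V=V^{\perp\perp}$. If $Q$ is a candidate and $t\in(Q\Rightarrow\mathrm{cl}\,\varnothing)\Rightarrow Q$, then $\mathsf{cc}\,t\in Q$.*

*Proof.* Item 1 holds because $\mapsto$ is closed under evaluation contexts. In item 2, (C1) and (C3) are immediate. For (C2), note that $\{t\mid E[t]\in\mathcal K^\perp\}=\{K[E]\mid K\in\mathcal K\}^\perp$.

Now let $K\in Q^\perp$. For $u\in Q$ and any stack $K'$ we have $K'[\mathsf k_K\,u]\longrightarrow K[u]\in\mathcal P$. So $\mathsf k_K\in Q\Rightarrow\mathrm{cl}\,\varnothing$, and therefore $K[\mathsf{cc}\,t]\longrightarrow K[t\,\mathsf k_K]\in\mathcal P$. ∎

**Definition 11 (Realizers).** Fix a candidate system. A *valuation* $\rho$ sends individual variables to numbers, and predicate variables to $\mathbb N$-indexed families of sets of closed terms. Omitting $\rho$ where it does not change, we set:
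$$\begin{aligned}
|X(e)|&:=\rho(X)(e^\rho) & |\bot|&:=\mathrm{cl}\,\varnothing\\
|\mathsf N|&:=\mathrm{cl}\{\bar n\mid n\in\mathbb N\} & |\mathsf N(e)|&:=\mathrm{cl}\{\overline{e^\rho}\}\\
|\varphi\to\psi|&:=|\varphi|\Rightarrow|\psi| & |\varphi\lor\psi|&:=\mathrm{cl}(\mathsf{inl}\,|\varphi|\cup\mathsf{inr}\,|\psi|)\\
|\forall x\,\varphi|&:=\textstyle\bigcap_n|\varphi|_{\rho[x:=n]} & |\exists x\,(\varphi\land\psi)|&:=\mathrm{cl}\textstyle\bigcup_n\big(|\varphi|_{\rho[x:=n]}\times|\psi|_{\rho[x:=n]}\big)
\end{aligned}$$
Here $V\times W$ is the set of terms $(v,w)$ with $v\in V$ and $w\in W$. The set $|e=e'|$ is $\mathrm{cl}\{\star\}$ if the equation is true under $\rho$, and $\mathrm{cl}\,\varnothing$ otherwise.

For a family $P$, write $\varphi_P(n):=|\varphi|_{\rho[X:=P,\,x:=n]}$. The predicate $\mu Xx.\varphi$ denotes the least fixed point of $\Phi$, and $\nu Xx.\varphi$ denotes the greatest fixed point of $\Psi$, where
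$$\Phi(P)(n):=\mathrm{cl}(\mathsf{in}\,\varphi_P(n)),\qquad\Psi(P)(n):=\{t\mid\mathsf{out}\,t\in\varphi_P(n)\}.$$
Fixed points are taken among all families of sets. They exist because no predicate variable is free in an implication, so $|\varphi|_\rho$ is monotone in each $\rho(X)$.

Call $\rho$ *good* if all the sets $\rho(X)(n)$ are candidates.

**Lemma 12.** *If $\rho$ is good, then $|\varphi|_\rho$ is a candidate.*

*Proof.* By induction on $\varphi$. Only a greatest fixed point $G$ needs an argument. Let $P(n):=\mathrm{cl}\,G(n)$. Then $G\subseteq\Psi(P)$ by monotonicity. The family $\Psi(P)$ consists of candidates, by the induction hypothesis and (C2). So $P\subseteq\Psi(P)$, and hence $P\subseteq G$. ∎

**Lemma 13 (Iterators).** *Let $\rho$ be good, and let $P,Q$ be families of candidates.*

1. *If $f\in P(n)\Rightarrow Q(n)$ for all $n$, then $\mathsf{map}_{X.\varphi^\circ}[f]\in|\varphi|_{\rho[X:=P]}\Rightarrow|\varphi|_{\rho[X:=Q]}$.*
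2. *If $s\in\varphi_Q(n)\Rightarrow Q(n)$ for all $n$, and $t\in|(\mu Xx.\varphi)(m)|$, then $\mathsf{fold}_{X.\varphi^\circ}(s,t)\in Q(m)$.*
3. *If $s\in Q(n)\Rightarrow\varphi_Q(n)$ for all $n$, and $t\in Q(m)$, then $\mathsf{unfold}_{X.\varphi^\circ}(s,t)\in|(\nu Xx.\varphi)(m)|$.*

*Proof.* By simultaneous induction on $\varphi$. [See Section A.1.] ∎

**Proposition 14 (Adequacy).** *Let $\Gamma\vdash t:\varphi$. Take the candidate system of any pole, or the pure system if $t$ contains no $\mathsf{cc}$. If $\sigma(y)\in|\psi|_\rho$ for each $y:\psi$ in $\Gamma$, then $t\sigma\in|\varphi|_\rho$.*

*Proof.* By induction on the derivation. [See Section A.2.] ∎

**Proposition 15 (Extraction).** *Suppose that $g(n,m)=0$ implies $U(m)=f(n)$, and that*
$$\mathcal L\vdash\forall x\,\big(\mathsf N(x)\to\exists y\,(\mathsf N(U(y))\land g(x,y)=0)\big).$$
*Then $f$ is defined by a program whose typing uses only the fixed-point expressions in the erasure of this derivation.*

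*Proof.* Let $t$ be the proof term, and put $d_k:=\lambda z.\,(z;k\,\bar 0)$. Take the program
$$\lambda x.\,\mathsf{cc}\,\big(\lambda k.\,\mathsf{split}(t[d_k/d]\,x,\ uv.\,(v;u))\big):\mathsf N\to\mathsf N.$$
On input $\bar n$ it evaluates to $r:=\mathsf{split}(t[d_k/d]\,\bar n,\ uv.\,(v;u))$, where $k$ is now a continuation constant.

Take as pole the processes that evaluate to $\overline{f(n)}$. The set $Q$ of terms evaluating to $\overline{f(n)}$ is a candidate, since it is the orthogonal of the empty stack. Strictness and (C3) give $d_k\in|\neg(0=1)|$. So adequacy gives
$$t[d_k/d]\,\bar n\in|\exists y\,(\mathsf N(U(y))\land g(n,y)=0)|.$$

Consider $u\in|\mathsf N(U(m))|$ and $v\in|g(n,m)=0|$. If $g(n,m)=0$, then $u\in Q$ and $v\in\mathrm{cl}\{\star\}$. Otherwise $v\in\mathrm{cl}\,\varnothing$. In both cases $(v;u)\in Q$ by strictness. One more use of strictness gives $r\in Q$. ∎

## 4. Lower Bounds: Inductive Definitions as Sequences

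In this section we show that every positive inductive definition can be expressed in $\mathcal L$ by a formula whose erasure is a list type (Lem. 16). This gives the lower bounds for lists and streams (Thm. 17). We then treat nested fixed points (Thm. 20).

An *operator form* $\varphi(X,x)$ is an expression built from proper formulas and atoms $X(e)$ by $\land,\lor,\forall,\exists$, with no free individual variable other than $x$. It need not be a formula of $\mathcal L$, because $X$ may occur on both sides of a conjunction. Its instances $\varphi(\psi,e)$ are proper formulas.

**Lemma 16 (List normal form).** *For every operator form $\varphi$ there are a type $A$ and predicates $I,J$ such that:*

1. *$\mathcal L$ proves the least fixed point axioms of $\varphi$ for $I$, and $I^\circ=\mathsf{List}(A)$;*
2. *$\mathcal L$ proves the greatest fixed point axioms of $\varphi$ for $J$, and $J^\circ=\mathsf{Str}(A)$;*
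3. *$A$ is built from $\mathbf 0$, $\mathbf 1$ and the erasures of the $X$-free subformulas of $\varphi$ by $\to,+,\times$.*

*The derivation of an axiom uses no fixed points other than those occurring in that axiom.*

*Proof.* We unfold $\varphi$ into its evaluation game, and let one list cell describe one round.

*Positions.* Let $\varphi_0=\varphi,\varphi_1,\dots,\varphi_r$ be the subformulas of $\varphi$, leaving $X$-free ones undecomposed. Let $\vec v_i$ list the free individual variables of $\varphi_i$. Put $p_i:=\ulcorner i,\vec v_i\urcorner+1$, using primitive recursive tupling. Then $\mathcal L$ proves that $p_i\ne0$, and that the value of $p_i$ determines both $i$ and $\vec v_i$.

*Moves.* Take fresh variables $u,y,z$. Define $\theta_i$ by the middle column of this table, whose last column is explained below.

| $\varphi_i$ | $\theta_i$ | $\Theta(\chi,p_i)$ is equivalent to |
|---|---|---|
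| $X$-free | $\varphi_i\land z=0$ | $\varphi_i$ |
| $X(e)$ | $z=p_0[e/x]$ | $\chi(p_0[e/x])$ |
| $\varphi_j\lor\varphi_k$ | $z=p_j\lor z=p_k$ | $\chi(p_j)\lor\chi(p_k)$ |
| $\varphi_j\land\varphi_k$ | $(y=0\land z=p_j)\lor(y\ne0\land z=p_k)$ | $\chi(p_j)\land\chi(p_k)$ |
| $\exists w\,\varphi_j$ | $\exists w\;z=p_j$ | $\exists w\,\chi(p_j)$ |
| $\forall w\,\varphi_j$ | $z=p_j[y/w]$ | $\forall w\,\chi(p_j)$ |

Put
$$\theta:=(u=0\land z=0)\lor\bigvee_i\exists\vec v_i\,(u=p_i\land\theta_i),\qquad\Theta(X,u):=\forall y\,\exists z\,(\theta\land X(z)).$$
For any predicate $\chi$ satisfying $\chi(0)$, classical logic gives $\Theta(\chi,0)$ and the equivalences in the last column. The row for conjunction uses $0\neq1$ and excluded middle for $y=0$. Also, $\Theta(\chi,u)$ implies that $u$ is $0$ or a value of some $p_i$.

*The predicates.* Define
$$L:=\mu Xu.\,\forall y\,\big(u=0\lor\exists z\,(\theta\land X(z))\big),\qquad G:=\nu Xu.\,\Theta(X,u),$$
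and let $I(x):=L(p_0)$ and $J(x):=G(p_0)$. With $A:=\theta^\circ$, their erasures are $\mu X.\,\mathbf 1+A\times X$ and $\nu X.\,A\times X$, as required.

*They are fixed points.* The body of $L$ is classically equivalent to $u=0\lor\Theta(X,u)$. Since $\Theta$ is monotone, the fixed point rules give
$$L(u)\leftrightarrow u=0\lor\Theta(L,u),\qquad G(u)\leftrightarrow\Theta(G,u).$$
Thus $L(0)$ holds. So does $G(0)$, by coinduction with the predicate $u=0$. By the table and induction on subformulas,
$$L(p_i)\leftrightarrow\varphi_i(I),\qquad G(p_i)\leftrightarrow\varphi_i(J).$$
For $i=0$, this says that $I$ and $J$ are fixed points of $\varphi$.

*They are extremal.* Given a predicate $\psi$, let
$$\chi(u):=u=0\lor\bigvee_i\exists\vec v_i\,(u=p_i\land\varphi_i(\psi)).$$
Then $\chi(p_i)\leftrightarrow\varphi_i(\psi)$. By the table, $\Theta(\chi,p_i)\leftrightarrow\chi(p_i)$ unless $\varphi_i$ is an atom $X(e)$. In that case $\Theta(\chi,p_i)$ says $\varphi(\psi,e)$, while $\chi(p_i)$ says $\psi(e)$.

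Suppose that $\forall x\,(\varphi(\psi,x)\to\psi(x))$. Then $u=0\lor\Theta(\chi,u)$ implies $\chi(u)$, so induction gives $L\subseteq\chi$. Hence $I(x)$ implies $\varphi(\psi,x)$, and therefore $\psi(x)$.

Suppose instead that $\forall x\,(\psi(x)\to\varphi(\psi,x))$. Then $\chi(u)$ implies $\Theta(\chi,u)$, so coinduction gives $\chi\subseteq G$. Hence $\psi(x)$ implies $\chi(p_0)$, and therefore $J(x)$. ∎

The quantifier $\forall y$ in $L$ has been erased from the type. A list realizing $L$ is never given the opponent's move as an argument. Whatever it needs to know about that move reaches it by backtracking, as in Ex. 4.

**Theorem 17.** *Every provably total function of $\mathsf{ID}_n$ is definable in $\mathbf{List}^c_n$ and in $\mathbf{Str}^c_n$.*

*Proof.* We interpret $\mathsf{ID}_n$ in $\mathcal L$, relativizing quantifiers as $\exists w\,(\mathsf N(w)\land\cdots)$ and $\forall w\,(\neg\mathsf N(w)\lor\cdots)$. Inductive predicates are translated by induction on their level.

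Let $\varphi(X,x)$ define a predicate of level $k+1$. Put it in negation normal form, and let $\varphi^*$ be its translation. Then $\varphi':=\mathsf N(x)\land\varphi^*$ is an operator form. Its least fixed point axioms imply the relativized axioms of the given predicate.

- For lists, translate the predicate as the $I$ that Lem. 16 gives for $\varphi'$.
- For streams, take an operator form equivalent to $\neg\varphi'(\neg X,x)$ by De Morgan's laws. Let $J$ be its greatest fixed point from Lem. 16, and translate the predicate as $\neg J$. Classically, $\neg J$ satisfies the least fixed point axioms of $\varphi'$.

By item 3 of the lemma, a predicate of level $k$ has an erasure of nesting depth at most $k$. So a proof in $\mathsf{ID}_n$ of $\forall x\exists y\;g(x,y)=0$ becomes a derivation whose erasure lies in the required fragment. Since $U$ preserves $\mathsf N(\cdot)$, Prop. 15 applies. ∎

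**Proposition 18 (One list type).** *Every provably total function of $\mathsf{ID}_1$ is defined by a program whose only fixed-point type is $\mathsf{List}(\mathsf N\to\mathbf 1)$.*

*Proof.* By Thm. 6(4), it suffices to interpret the accessible part of a primitive recursive relation $\prec$. Choose a primitive recursive $h$ with $h(x+1,y)=y+1$ if $y\prec x$, and $h(x+1,y)=0$ otherwise. Let
$$L:=\mu Xu.\,\forall y\,\Big(u=0\lor\exists z\,\big((\mathsf N(y)\to z=h(u,y))\land X(z)\big)\Big).$$
Its erasure is $\mathsf{List}(\mathsf N\to\mathbf 1)$, and $L(0)$ holds. For any $\chi$ satisfying $\chi(0)$, the body at $\chi$ is classically equivalent to
$$u=0\lor\forall y\,(\mathsf N(y)\to\chi(h(u,y))).$$
Interpret "$x$ is accessible" as $L(x+1)$. The relativized closure axiom follows by cases on $y\prec x$. The relativized induction axiom for $\psi$ follows by induction on $L$, with $\chi(u):=\forall x\,(\mathsf N(x)\to u=x+1\to\psi(x))$. Conclude by Prop. 15. ∎

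**Nested Fixed Points.** Take the formulas of $\mu\mathsf{PA}$ to be built from equations and atoms $X(e)$ by $\neg,\lor,\exists,\mu$. To avoid negating predicate variables, we translate affirmation and denial separately, in the manner of Nelson [23] and of [3]. To avoid branching, we use the conjunction
$$\alpha\sqcap\beta:=\forall b\,\big((b=0\land\alpha)\lor(b\neq0\land\beta)\big)\qquad(b\text{ fresh}).$$
This is a formula of $\mathcal L$ for arbitrary formulas $\alpha,\beta$. For proper $\alpha,\beta$ it is provably equivalent to $\alpha\land\beta$.

Give each predicate variable $X$ a companion $\bar X$, and define:

| $\varphi$ | $\varphi^+$ | $\varphi^-$ |
|---|---|---|
| $e=e'$ | $e=e'$ | $\neg(e=e')$ |
| $X(e)$ | $X(e)$ | $\bar X(e)$ |
| $\neg\psi$ | $\psi^-$ | $\psi^+$ |
| $\psi\lor\chi$ | $\psi^+\lor\chi^+$ | $\psi^-\sqcap\chi^-$ |
| $\exists x\,\psi$ | $\exists x\,(\mathsf N(x)\land\psi^+)$ | $\forall x\,(\neg\mathsf N(x)\lor\psi^-)$ |
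| $(\mu Xx.\psi)(e)$ | $(\mu Xx.\,\mathsf N(x)\land\psi^+)(e)$ | $(\nu\bar Xx.\,\neg\mathsf N(x)\lor\psi^-)(e)$ |

All of these are formulas of $\mathcal L$. If $\psi$ is positive in $X$, then $\bar X$ is not free in $\psi^+$, and $X$ is not free in $\psi^-$. So a formula without free predicate variables has proper translations.

**Lemma 19 (Denial is negation).** *For each free predicate variable $X$ of $\varphi$, substitute for $X$ and $\bar X$ two predicates that $\mathcal L$ proves complementary. After this substitution, $\mathcal L\vdash\varphi^-\leftrightarrow\neg\varphi^+$.*

*Proof.* By induction on $\varphi$, for all substitutions. Every case but the last is classical logic. In the last case, write the two fixed points after substitution as $M=\mu Xx.\,\alpha(X,x)$ and $G=\nu\bar Xx.\,\beta(\bar X,x)$. The induction hypothesis, for the complementary pairs $(\neg G,G)$ and $(M,\neg M)$, gives
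$$\beta(G,x)\leftrightarrow\neg\alpha(\neg G,x),\qquad\beta(\neg M,x)\leftrightarrow\neg\alpha(M,x).$$
Since $G(x)\to\beta(G,x)$, the first equivalence yields $\alpha(\neg G,x)\to\neg G(x)$. So $M\subseteq\neg G$ by induction. Since $\alpha(M,x)\to M(x)$, the second yields $\neg M(x)\to\beta(\neg M,x)$. So $\neg M\subseteq G$ by coinduction. ∎

**Theorem 20.** *Every provably total function of $\mu\mathsf{PA}$ is definable in $\mathbf{Seq}^c$.*

*Proof.* Take a proof of $\forall x\exists y\;g(x,y)=0$. By substituting $0=0$ for its free predicate variables, we may assume that it has none.

On formulas without free predicate variables, $\varphi\mapsto\varphi^+$ commutes with $\lor$ and relativizes $\exists$. By Lem. 19 it commutes with $\neg$ up to provable equivalence. It therefore interprets classical logic and the axioms of arithmetic, including induction.

If $\varphi$ is positive in $X$, an induction on formulas shows that $(\varphi(\psi,x))^+$ is $\varphi^+(\psi^+,x)$. Hence the translated axioms for $\mu Xx.\varphi$ follow from the $\mathsf{in}$ and $\mathsf{fold}$ rules for $\mu Xx.\,\mathsf N(x)\land\varphi^+$. Conclude by Prop. 15. ∎

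## 5. Upper Bounds

In this section we formalize adequacy for one program at a time (Lem. 21). For the strong calculi this is direct (Prop. 22). For $\mathbf{Seq}$ and $\mathbf{FO}^c$ we must show that the fixed points in the semantics are arithmetical (Props. 23 and 25).

We now apply Section 3 only to types, so a family of sets is just a set. Terms are identified with their codes. The relations $\mapsto$ and $\longrightarrow$ are then primitive recursive.

**Lemma 21 (Formalization).** *Fix a typing derivation of a program $t:\mathsf N\to\mathsf N$. Use the candidate system of an arithmetically defined pole, or the pure system if $t$ contains no $\mathsf{cc}$. Let $\mathcal T$ be $\mathsf{ACA}_0$, $\mathsf{ID}_n$ or $\mu\mathsf{PA}$. Suppose that:*

- *$\mathcal T$ proves that the pole, if there is one, is a pole;*
- *for each fixed-point subexpression $S$ of a type in the derivation, $\mathcal T$ defines $|S|_\rho$ from $\rho$ and proves that it is the required extremal fixed point.*

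*Then $\mathcal T\vdash\forall n\;(t\,\bar n\in|\mathsf N|)$.*

*Proof.* The inductions on formulas and derivations in Lems. 12–13 and Prop. 14 are performed outside $\mathcal T$. What remains is a finite argument about finitely many definitions of sets, with number parameters.

The set $\mathrm{cl}\,V$ is arithmetical in $V$, and "$Q$ is a candidate" is expressed by $\mathrm{cl}\,Q\subseteq Q$. Inspecting Sections A.1 and A.2, each set used is either arithmetical in earlier ones or one of the given fixed points. Extremality is applied only to such sets. The only other induction is numerical induction in the case of $\mathsf{rec}$. All of this is available in $\mathcal T$. ∎

**Proposition 22.** *Functions definable in $\mathbf{List}^c_n$ or $\mathbf{Str}^c_n$ are provably total in $\mathsf{ID}_n$. Functions definable in $\mathbf{Seq}^c$ are provably total in $\mu\mathsf{PA}$.*

*Proof.* Take as pole the processes that evaluate to a numeral. The empty stack is orthogonal to all numerals, so every element of $|\mathsf N|$ evaluates to a numeral. The statement $t\in\mathrm{cl}\,V$ reads
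$$\forall K\,\big(\forall v\,(v\in V\to K[v]\in\mathcal P)\to K[t]\in\mathcal P\big),$$
and is positive in $V$. By induction on $S$, the set $|S|_\rho$ is therefore defined by a formula of $\mu\mathsf{PA}$ that is positive in each $\rho(X)$. Greatest fixed points are obtained as complements of least ones. So Lem. 21 applies to $\mu\mathsf{PA}$.

For $\mathsf{List}(A)$ and $\mathsf{Str}(A)$, the operator is arithmetical in $|A|$ and has no other parameter. A type of nesting depth $k$ is thus interpreted in the language of $\mathsf{ID}_k$, and Lem. 21 applies to $\mathsf{ID}_n$. ∎

**Without Control.** A pure value of a sequential type has a single path. This makes its fixed points arithmetical.

**Proposition 23.** *Functions definable in $\mathbf{Seq}$ are provably total in $\mathsf{PA}$.*

*Proof.* Work in $\mathsf{ACA}_0$ with the pure system. Call an operator $F(X_1,\dots,X_m)$ *deterministic* if there are a set $H$ and a partial function $h$ such that, for all $\vec X$,
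$$t\in F(\vec X)\iff t\in H,\text{ and }u\in X_i\text{ if }h(t)\text{ is defined and equals }(i,u).$$
We construct such $H$ and $h$ for each $|S|$, by external induction on $S$.

Constant operators and projections are deterministic. This covers variables, base types and function types. The following operations preserve determinism:

- inverse image under a partial function;
- intersection with a fixed set;
- union of two operators whose sets $H$ are disjoint.

A term reduces to at most one term of the form $\mathsf{inl}\,u$, $\mathsf{inr}\,u$, $(a,u)$ or $\mathsf{in}\,u$. So these operations cover $S+T$ and $A\times T$. They also cover the passage from the body of a fixed point to its operator $\Phi$ or $\Psi$.

It remains to take a fixed point, in the last variable $X_m$, of an operator given by $(H,h)$. The *path* of $t$ starts at $t_0=t$, and continues with $t_{j+1}=u$ as long as $h(t_j)=(m,u)$. Put $h'(t):=h(t_j)$ if the path has a last element $t_j$. Leave $h'(t)$ undefined if the path is infinite. Let
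$$H_\nu:=\{t\mid\text{the path of }t\text{ lies in }H\},\qquad H_\mu:=\{t\in H_\nu\mid\text{the path of }t\text{ is finite}\}.$$
These definitions are arithmetical.

Both $(H_\mu,h')$ and $(H_\nu,h')$ define fixed points, as one sees by removing the first element of a path. The first is contained in every pre-fixed point, by backward induction along a finite path. The second contains every post-fixed point, by forward induction along a path. Conclude by Lem. 21 and Thm. 6(5). ∎

**First-Order Lists.** A first-order value may backtrack, but an observer can inspect each constructor in only finitely many ways. We exploit this by building the observer into the pole. This is the purpose of labels.

For first-order $D$, the *$D$-values* and their typed *components* are:

- $\bar n$ for $\mathsf N$ and $\star$ for $\mathbf 1$, with no components;
- $\mathsf{inl}\,t$ and $\mathsf{inr}\,t$ for $D_1+D_2$, with component $t:D_1$ and $t:D_2$ respectively;
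- $(t_1,t_2)$ for $D_1\times D_2$, with components $t_i:D_i$;
- $\mathsf{in}\,t$ for $\mathsf{List}(D')$, with component $t:\mathbf 1+D'\times\mathsf{List}(D')$.

There are no $\mathbf 0$-values. Components are arbitrary closed terms, and their types serve only as labels.

Let $\mathcal P$ be the least pole that contains $D\langle v\rangle$ whenever $v$ is a $D$-value and $D_i\langle t_i\rangle\in\mathcal P$ for all its components $t_i:D_i$. Membership has finite derivations, so $\mathcal P$ is $\Sigma^0_1$. Put
$$O_D:=\{t\mid D\langle t\rangle\in\mathcal P\}.$$
A family $(Q_D)$ of candidates is *closed under constructors* if $Q_D$ contains every $D$-value whose components $t_i:D_i$ lie in $Q_{D_i}$. By definition, $(O_D)$ is such a family.

**Lemma 24 ($\mathsf{ACA}_0$).** *If $(Q_D)$ is a family of candidates closed under constructors, then $O_D\subseteq Q_D$ for all $D$.*

*Proof.* Replacing occurrences of a label $D$ by stacks from $Q_D^\perp$ preserves membership in $\mathcal P$. [See Section A.3.] ∎

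**Proposition 25.** *Functions definable in $\mathbf{FO}^c$ are provably total in $\mathsf{PA}$.*

*Proof.* We show in $\mathsf{ACA}_0$ that $O_D$ satisfies the definition of $|D|$.

Let $R_D$ be the closure of the set of $D$-values with components in $O$. Then $R_D\subseteq O_D$, so $(R_D)$ is closed under constructors. By Lem. 24, $R_D=O_D$. This gives the clauses for base types, sums and products. For $L=\mathsf{List}(D)$, it shows that $O_L$ is a fixed point of the operator $P\mapsto P_3$, where
$$P_1:=\mathrm{cl}(O_D\times P),\qquad P_2:=\mathrm{cl}(\mathsf{inl}\,O_{\mathbf 1}\cup\mathsf{inr}\,P_1),\qquad P_3:=\mathrm{cl}(\mathsf{in}\,P_2).$$

For leastness, suppose that $P_3\subseteq P$. Modify the family $O$ at the three types $D\times L$, $\mathbf 1+D\times L$ and $L$, intersecting it with $P_1$, $P_2$ and $P_3$ respectively. The result is closed under constructors. So Lem. 24 gives $O_L\subseteq P_3\subseteq P$.

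By Lem. 21, $\mathsf{ACA}_0$ proves $\mathsf N\langle t\,\bar n\rangle\in\mathcal P$ for all $n$. This process therefore evaluates to some $D\langle v\rangle$ with $v$ a $D$-value. It contains no label other than $\mathsf N$, and evaluation creates no new labels. So $v$ is a numeral. Conclude by Thm. 6(5). ∎

*Proof of Thm. 7.* Item 1 follows from Props. 23 and 25 and Thm. 6(1), since both calculi contain System T. Item 2 follows from Thm. 17 and Prop. 22. Item 3 follows from item 2 and Thm. 6(2). Item 4 follows from Thm. 20, Prop. 22 and Thm. 6(3). ∎

**Corollary 26.** *Every program of type $\mathsf N$ evaluates to a numeral. This statement is unprovable in $\Pi^1_1\text{-}\mathsf{CA}_0$ for $\mathbf{List}^c$, and unprovable in $\Pi^1_2\text{-}\mathsf{CA}_0$ for $\mathbf{Seq}^c$.*

*Proof.* Termination follows from adequacy, with the pole of Prop. 22. Enumerate the programs $t_n:\mathsf N\to\mathsf N$ of the calculus through their typing derivations. If the theory proved termination, then the function sending $n$ to one plus the value of $t_n\,\bar n$ would be provably total. By Thm. 7 some $t_n$ would define it, which is impossible. ∎

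## 6. Conclusion

We have determined what call/cc adds to a total call-by-name language with sequential data. **Lists** and **streams** reach $\Pi^1_1\text{-}\mathsf{CA}_0$, with one inductive definition for each level of nesting (Thm. 17, Prop. 22). **Nested sequential types** reach $\Pi^1_2\text{-}\mathsf{CA}_0$ (Thm. 20, Prop. 22). The strength falls back to $\mathsf{PA}$ if one removes **control** (Prop. 23) or allows only **first-order lists** (Prop. 25).

It follows that no translation preserving definable functions can eliminate call/cc from System T with lists while staying in that language. The target of any such translation of $\mathbf{Seq}^c$ must define every function that the calculus of all positive fixed points [8] defines.

**Future Work.** Our theorems concern call/cc under call-by-name evaluation without sharing. We have not determined the strength of $\lambda^{\mathrm{PRK}}$ extended with lists, which would first require a notion of refutation for data types. Nor have we treated call-by-value streams. The upper bounds should not be expected to survive sharing, since Herbelin [15] interprets dependent choice using shared streams and control.

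**Related Work.** The calculus $\lambda^{\mathrm{PRK}}$ was introduced in [3] and extended to second order in [4]. Defining implication from negation and disjunction is familiar from other classical calculi too; see for instance Selinger [25]. Parigot [24] observed that classical inhabitants of a data type need not be canonical values.

Geuvers, Krebbers and McKinna [11] combine control with strict natural numbers. This is essentially the case $n=0$ of Thm. 7(2). Krebbers [18] treats call-by-value lists with control. Barthe and Uustalu [5] give CPS translations for positive inductive and coinductive types. Kimura and Tatsuta [17] prove normalization for dual calculi with such types.

Downen and Ariola [9] show by examples that control enriches corecursion. Ariola, Downen and Herbelin [1] use the combination to program the infinite pigeonhole principle and countable choice. As far as we know, the class of definable functions had not been determined for any of these calculi with lazy lists or streams.

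The strengths in our table were previously reached by pure calculi with branching types. Howard [16] and Avigad and Towsner [2] use well-founded trees for theories of inductive definitions. The closest result is that of Curzi and Das [8], who build on Möllerfeld [21] and use arbitrary positive fixed points. We also rely on Möllerfeld's theorem. What is new here is that, with control, types of strength $\mathsf{PA}$ suffice.

Several of our tools are borrowed. Poles and the treatment of quantifiers come from Krivine [19], and Prop. 15 is a form of the witness extraction studied by Miquel [20]. Realizability for fixed points with erased quantifiers appears in Berger and Tsuiki [6] and in [8]. The reduction of a positive induction to a game, which underlies Lem. 16, goes back to Moschovakis [22].

## A. Technical Appendix

We use (C3) and Lem. 12 without further mention.

### A.1. Proof of the Iterator Lemma (Lem. 13)

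We argue by induction on $\varphi$, for all choices of the variables, of $\rho$, and of the families. First we show that item 1 for $\varphi$ implies items 2 and 3 for $\varphi$. Annotations $X.\varphi^\circ$ are omitted.

**Item 2.** Let $P(n):=\{t\mid\mathsf{fold}(s,t)\in Q(n)\}$, which is a candidate by (C2). Then $f:=\lambda z.\,\mathsf{fold}(s,z)$ lies in every $P(n)\Rightarrow Q(n)$. For $u\in\varphi_P(n)$, item 1 gives $\mathsf{map}[f]\,u\in\varphi_Q(n)$. Hence
$$\mathsf{fold}(s,\mathsf{in}\,u)\mapsto s\,(\mathsf{map}[f]\,u)\in Q(n),$$
so $\mathsf{in}\,u\in P(n)$. Thus $\Phi(P)\subseteq P$, and $P$ contains the least fixed point.

**Item 3.** Let $P(n):=\mathrm{cl}\{\mathsf{unfold}(s,t)\mid t\in Q(n)\}$. Then $f:=\lambda z.\,\mathsf{unfold}(s,z)$ lies in every $Q(n)\Rightarrow P(n)$. For $t\in Q(n)$, item 1 gives
$$\mathsf{out}(\mathsf{unfold}(s,t))\mapsto\mathsf{map}[f]\,(s\,t)\in\varphi_P(n).$$
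By strictness, $P\subseteq\Psi(P)$. So $P$ is contained in the greatest fixed point.

**Item 1.** Note that $X$ is free in $\varphi$ exactly when it is free in $\varphi^\circ$. If it is not free, then the two sets coincide and the map is the identity. This includes all implications. The other cases are as follows.

- *$\varphi=X(e)$.* This is the hypothesis on $f$.
- *$\varphi=\forall y\,\psi$.* Here $\varphi^\circ=\psi^\circ$. Apply the induction hypothesis at each value of $y$.
- *$\varphi=\psi\lor\chi$.* By strictness for the $\mathsf{case}$ context, it suffices to consider arguments $\mathsf{inl}\,u$ with $u\in|\psi|_{\rho[X:=P]}$, and the symmetric ones. The term reduces to $\mathsf{inl}(\mathsf{map}_{X.\psi^\circ}[f]\,u)$, and the induction hypothesis applies.
- *$\varphi=\exists y\,(\psi\land\chi)$.* By strictness, it suffices to consider a pair $(a,u)$ realizing the conjuncts at some value of $y$. The term reduces to $(a,\mathsf{map}_{X.\chi^\circ}[f]\,u)$. The formula $\psi$ does not depend on $X$, and the induction hypothesis applies to $\chi$ at the same value of $y$.
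- *$\varphi=(\mu Yy.\psi)(e)$.* Let $M$ be the family denoted by $\mu Yy.\psi$ under $\rho[X:=Q]$. By item 1 for $\psi$, the term $\lambda w.\,\mathsf{in}(\mathsf{map}_{X.\psi^\circ}[f]\,w)$ lies in $|\psi|_{\rho[X:=P,\,Y:=M,\,y:=n]}\Rightarrow M(n)$ for all $n$. Apply item 2 for $\psi$, with variable $Y$, valuation $\rho[X:=P]$ and family $M$.
- *$\varphi=(\nu Yy.\psi)(e)$.* Let $G$ be the family denoted by $\nu Yy.\psi$ under $\rho[X:=P]$. By item 1 for $\psi$, the term $\lambda w.\,\mathsf{map}_{X.\psi^\circ}[f]\,(\mathsf{out}\,w)$ lies in $G(n)\Rightarrow|\psi|_{\rho[X:=Q,\,Y:=G,\,y:=n]}$ for all $n$. Apply item 3 for $\psi$, with variable $Y$, valuation $\rho[X:=Q]$ and family $G$. ∎

### A.2. Proof of Adequacy (Prop. 14)

An induction on formulas gives the substitution property: $|\varphi(\psi,e)|_\rho=\varphi_Q(e^\rho)$, where $Q(n):=|\psi(n)|_\rho$. The same holds for substitution of individual terms alone. We proceed by induction on the derivation, leaving $\sigma$ implicit.

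- *Variables, constants and the rules for $\to$.* These follow from the definitions and $\beta$-reduction.
- *Injections, pairs and $\mathsf{in}$.* The term belongs to the set whose closure interprets the conclusion.
- *The rules for $\forall$.* For introduction, apply the induction hypothesis at every value of the eigenvariable. Elimination is the substitution property.
- *$\mathsf{abort}$ and $\mathsf{succ}$.* Use strictness, with the empty set or a set of numerals as generators.
- *$\mathsf{case}$ and $\mathsf{split}$.* By strictness, we may assume that the eliminated term is an injection of a realizer, or a pair of realizers for a single witness $n$. Reduce one step and apply the induction hypothesis to the branch. For $\mathsf{split}$, use the valuation $\rho[x:=n]$. It changes neither $\Gamma$ nor the conclusion, by the eigenvariable condition.
- *Equality elimination.* If the equation is true, then $|\psi(e)|=|\psi(e')|$ and $\star;u\mapsto u$, so strictness applies. If it is false, then $t\in\mathrm{cl}\,\varnothing$ and strictness applies vacuously.
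- *$\mathsf{rec}$.* Induction on $n$ gives $\mathsf{rec}(u,s,\bar n)\in|\psi(n)|$. Then use strictness. For the atom $\mathsf N$, the argument is the same with a constant $\psi$.
- *$\mathsf{out}$.* Use the fixed point equation for $\Psi$.
- *$\mathsf{fold}$ and $\mathsf{unfold}$.* Use Lem. 13 with $Q(n):=|\psi(n)|$.
- *$\mathsf{cc}$.* Use Lem. 10(2). ∎

### A.3. Proof of Lem. 24

Let $\lhd$ be the least relation on terms, contexts, stacks and processes such that:

- it relates each variable, each numeral, $\star$ and $\Box$ to itself;
- it is compatible with all term and context formers, including $K\mapsto\mathsf k_K$;
- if $a\lhd a'$ are closed terms or closed contexts, then $D\langle a\rangle\lhd D\langle a'\rangle$, and also $D\langle a\rangle\lhd K[a']$ for every $K\in Q_D^\perp$ when $D$ is first-order.

The relation is reflexive and arithmetical in $Q$. It is preserved by substitution, by filling contexts, and by forming $\mathsf{map}_{X.S}[\cdot]$.

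**Simulation.** *If $p\longrightarrow q$ and $p\lhd p'$, then $p'\longrightarrow q'$ for some $q'$ with $q\lhd q'$.*

Write $p=K[r]$, where $r$ is the redex. Then $p'=K'[r']$ with $K\lhd K'$ and $r\lhd r'$. If $r$ is a pure redex, then $r'$ is a redex of the same kind, and the two reducts are related.

If $r=\mathsf{cc}\,t$, the results are $K[t\,\mathsf k_K]\lhd K'[t'\,\mathsf k_{K'}]$. If $r=\mathsf k_{K_1}\,t$, then $r'=\mathsf k_{K_1'}\,t'$ with $K_1\lhd K_1'$, and the results are $K_1[t]\lhd K_1'[t']$.

**Preservation.** *If $p\in\mathcal P$ and $p\lhd p'$, then $p'\in\mathcal P$.*

We use induction on the height of the derivation of $p\in\mathcal P$. The statement is arithmetical in $Q$, so this induction is available in $\mathsf{ACA}_0$. If the last step is $p\longrightarrow q\in\mathcal P$, use simulation and the induction hypothesis.

Otherwise $p=D\langle v\rangle$, where $v$ has components $t_i:D_i$ and each $D_i\langle t_i\rangle\in\mathcal P$ has a shorter derivation. Then $p'$ is built from a $D$-value $v'$ with components $t_i'$ such that $t_i\lhd t_i'$. There are two cases.

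1. *$p'=D\langle v'\rangle$.* The induction hypothesis gives $D_i\langle t_i'\rangle\in\mathcal P$ for each $i$. So $p'\in\mathcal P$.
2. *$p'=K[v']$ with $K\in Q_D^\perp$.* For every $K_i\in Q_{D_i}^\perp$ we have $D_i\langle t_i\rangle\lhd K_i[t_i']$, so $K_i[t_i']\in\mathcal P$. Thus $t_i'\in Q_{D_i}^{\perp\perp}=Q_{D_i}$. Closure under constructors gives $v'\in Q_D$, and so $p'\in\mathcal P$.

Finally, let $t\in O_D$. For every $K\in Q_D^\perp$ we have $D\langle t\rangle\lhd K[t]$, so $K[t]\in\mathcal P$. Hence $t\in Q_D^{\perp\perp}=Q_D$. ∎
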